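\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\oPhi}{\overline\Phi}

\begin{document}

\title[Large deviations on the whole half-line]{Large deviations on the whole half-line for stochastic recurrence equations under Kesten's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

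\begin{abstract}
We determine the large deviation probabilities of the partial sums $S_n$ of the stationary solution to $Y_n=A_nY_{n-1}+B_n$, assuming only the conditions of the Kesten--Goldie theorem with tail index $\alpha>0$. For $\alpha<2$ the centered sum exceeds $x$ with probability asymptotic to a constant times $nx^{-\alpha}$, uniformly in $x\gg n^{1/\alpha}$. For $\alpha\ge2$ the probability is asymptotic to the sum of this term and a normal tail, uniformly from the central limit scale to infinity, and we obtain a necessary and sufficient condition for the power term to dominate. This removes the additional moments, the logarithmic losses and the upper bound $x\le e^{o(n)}$ from a theorem of Buraczewski, Damek, Mikosch and Zienkiewicz [\emph{Ann. Probab.} \textbf{41} (2013) 2755--2790]. The upper bound had been considered unavoidable. We show that it is needed for a solution started at a fixed point, but not for the stationary one. The stationary results are proved for matrix recursions as well.
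\end{abstract}

\maketitle

\section{Introduction}

Let $(A_i,B_i)$, $i\in\mathbb Z$, be i.i.d.\ pairs with $A_i>0$ and $B_i$ real. This paper is about the stationary solution of
\begin{equation}\label{sre}
Y_n=A_nY_{n-1}+B_n,\qquad n\in\mathbb Z,
\end{equation}
and the tails of $S_n=Y_1+\dots+Y_n$. A letter without an index stands for a generic element of the corresponding sequence. We put
\[
\Pi_k=A_k\cdots A_1,\qquad \eta_n=\Pi_1+\dots+\Pi_n,\qquad \eta=\lim_{n\to\infty}\eta_n,\qquad \eta_0=0 .
\]
Our hypotheses are those of the following classical theorem.

\begin{theorem}[Kesten \cite{Kesten}, Goldie \cite{Goldie}]\label{kg}
Suppose that for some $\alpha>0$
\[
\E A^\alpha=1,\qquad \rho:=\E(A^\alpha\log A)<\infty,\qquad \E|B|^\alpha<\infty,
\]
that $\log A$ is nonarithmetic, and that $\P\{Ax+B=x\}<1$ for all $x$. Then $\rho>0$, equation \eqref{sre} has a unique stationary solution, and
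\[
\lim_{x\to\infty}x^\alpha\P\{\pm Y>x\}=c_\pm,\qquad 0<c_++c_-<\infty .
\]
The case $B\equiv1$ gives
\begin{equation}\label{etatail}
\P\{\eta>x\}\sim\frac{\theta}{\alpha\rho}\,x^{-\alpha},\qquad\text{where}\quad \theta:=\E\big[(1+\eta)^\alpha-\eta^\alpha\big]\in(0,\infty).
\end{equation}
\end{theorem}

For independent summands with such tails, the large deviations of $S_n$ are completely understood. Write $\oPhi$ for the standard normal tail and
\begin{equation}\label{dn}
d_n=\begin{cases}0,&\alpha<1,\\ n\,\E[Y\one_{\{|Y|\le n\}}],&\alpha=1,\\ n\,\E Y,&\alpha>1.\end{cases}
\end{equation}

\begin{theorem}[\cite{AVN,SVN,ClineHsing,Roz}; see also \cite{BBY}]\label{iid}
Let $(Y_i)$ be i.i.d.\ with $x^\alpha\P\{\pm Y>x\}\to c_\pm$ and $c_+>0$. If $\alpha<2$ and $b_n/n^{1/\alpha}\to\infty$, then $\P\{S_n-d_n>x\}\sim c_+nx^{-\alpha}$ uniformly in $x\ge b_n$. If $\alpha\ge2$, then for a suitable central limit normalization $(\sigma_n)$,
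\[
\P\{S_n-d_n>x\}\sim\oPhi(x/\sigma_n)+c_+nx^{-\alpha}\qquad\text{uniformly in }x\ge\sigma_n .
\]
\end{theorem}

Buraczewski, Damek, Mikosch and Zienkiewicz \cite{BDMZ} proved a partial analog for the solution of \eqref{sre}. They assume in addition that $A$ and $B$ have a moment of order $\alpha+\eps$, and show that $\P\{S_n-d_n>x\}/(nx^{-\alpha})$ converges uniformly in the regions
\begin{equation}\label{old}
n^{1/\alpha}(\log n)^{M}\le x\le e^{s_n}\quad(\alpha\le2),\qquad
c_n\sqrt n\,\log n\le x\le e^{s_n}\quad(\alpha>2),
\end{equation}
where $M>2$, $c_n\to\infty$ and $s_n=o(n)$. Above $e^{s_n}$ they show that the ratio is bounded.

Mikosch and Wintenberger \cite{MW13} gave a general criterion for regularly varying stationary sequences and applied it to Markov chains under a drift condition. In \cite{MW14} they treated vector-valued chains and introduced the cluster index, which is the constant in such results. For $\alpha<1$ their condition on small values is automatic, so that their criterion reduces to an anti-clustering condition and can reach unbounded regions; we claim little novelty in that case. For $\alpha>1$ their regions for Markov chains are again bounded above. Both \cite{BDMZ} and \cite{MW13} state that for \eqref{sre} the uniform limit does not extend to unbounded regions. Related results concern random walks in random environment \cite{BD}, $m$-dependent sequences \cite{MR} and $\ell^p$-norms of blocks \cite{BMW}. A two-term formula as in Theorem \ref{iid} is known for linear processes \cite{PSZW}. We know of none for \eqref{sre}.

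We prove the full analog of Theorem \ref{iid} under the hypotheses of Theorem \ref{kg} alone. In particular, the limit does hold in unbounded regions. The reason is a compensation. A cluster of size $x$ takes about $\rho^{-1}\log x$ steps to build up, so when $\log x$ is comparable to $n$, fewer clusters can both start and mature in $[1,n]$. In the stationary regime this loss is exactly made up by clusters that started before time $0$. Accordingly, we do not separate $Y_0$ from the rest of the sum, as is done in \cite{BDMZ}.

The proof rests on a bound for the joint tail of $(Y_0,Y_k)$ that is valid for all lags and all levels. It comes from the usual coupling of two solutions with independent initial values; cf.\ \cite{WS}. For the large summands we use Jakubowski's telescoping argument \cite{Jak93,Jak97}, as in \cite{BJMW,MW13}. For $\alpha\ge2$ we then apply the result in the unbounded region to blocks of polylogarithmic length, and treat the blocks by the classical truncation method for independent summands \cite{SVN}. Neither irreducibility nor regeneration is needed.

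Section \ref{secmain} states the results, including the version for matrices, and Section \ref{secproof} proves them. In Section \ref{secstart} we treat solutions with a fixed initial value, for which the upper bound in \eqref{old} turns out to be sharp. The Appendix contains two estimates for independent summands.

\section{Main result}\label{secmain}

For $\alpha\ge2$ we have $\E A<1$, and we set
\begin{equation}\label{sigma}
\sigma_n^2=n\,\frac{1+\E A}{1-\E A}\times
\begin{cases}\var(Y),&\alpha>2,\\ \E[Y^2\one_{\{|Y|\le\sqrt n\}}],&\alpha=2.\end{cases}
\end{equation}
For $\alpha=2$ this gives $\sigma_n^2\sim\theta(c_++c_-)\,n\log n$.

\begin{theorem}\label{main}
Assume the conditions of Theorem \ref{kg}, and let $(Y_n)$ be the stationary solution of \eqref{sre}.
\begin{enumerate}
\item If $\alpha\in(0,2)$ and $b_n/n^{1/\alpha}\to\infty$, then
\begin{equation}\label{ld}
\lim_{n\to\infty}\ \sup_{x\ge b_n}\Big|\frac{\P\{S_n-d_n>x\}}{n\,x^{-\alpha}}-\theta c_+\Big|=0 .
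\end{equation}
\item If $\alpha\ge2$, then for every $r>0$, uniformly in $x\ge r\sigma_n$ as $n\to\infty$,
\begin{equation}\label{two}
\P\{S_n-d_n>x\}=(1+o(1))\,\oPhi(x/\sigma_n)+(\theta c_++o(1))\,n\,x^{-\alpha}.
\end{equation}
\end{enumerate}
\end{theorem}

The left tail is obtained by changing the sign of $B$. Part (2) locates the beginning of the large deviation region exactly.

\begin{corollary}\label{cor}
Let $\alpha\ge2$ and $b_n\ge\sigma_n$. Then \eqref{ld} holds if and only if
\begin{align*}
b_n^2/\sigma_n^2-(\alpha-2)\log n-(\alpha-1)\log\log n&\to\infty&&\text{when }\alpha>2,\\
b_n^2/\sigma_n^2-2\log\log n-\log\log\log n&\to\infty&&\text{when }\alpha=2.
\end{align*}
\end{corollary}

These conditions have the same form as for independent summands; see \cite{BBY}.

\begin{remark}
If $c_+>0$, the condition on $b_n$ in part (1) is also necessary. Indeed, $n^{-1/\alpha}(S_n-d_n)$ has a stable limit law \cite{BDG,BJMW}, strictly stable when $\alpha<1$, whose tail is real analytic on $(0,\infty)$. If $b_n/n^{1/\alpha}$ were bounded along a subsequence, \eqref{ld} would force this tail to equal $\theta c_+t^{-\alpha}$ for large $t$, hence for all $t>0$. This is impossible.
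\end{remark}

\begin{remark}
The constant in \eqref{ld} agrees with the one in \cite{BJMW,MW13}. In \cite{BDMZ} the tail constant $\theta/(\alpha\rho)$ of $\eta$ appears in place of $\theta$, because it is taken there for the limit of $k^{-1}\E\eta_k^\alpha$. That limit is $\theta$. For instance, if $\alpha=1$, then $\E\eta_k=k$ and $\theta=1$.
\end{remark}

Our proof works in any dimension. Let $A$ be a real $d\times d$ matrix and $B\in\R^d$. Assume that for some $\alpha>0$ the following conditions hold.
\begin{itemize}
\item[(K1)] $\E\|A\|^\alpha+\E|B|^\alpha<\infty$, and for each $\beta\in(0,\alpha)$ the sequence $\E\|\Pi_k\|^\beta$ tends to zero exponentially fast.
\item[(K2)] For each $v\in\R^d$ the limit $h(v)=\lim_{x\to\infty}x^\alpha\P\{\ip vY>x\}$ exists and is finite.
\end{itemize}
Here $Y_n=\sum_{i\le n}A_n\cdots A_{i+1}B_i$ is the stationary solution, which exists by (K1). Condition (K2) is the conclusion of Kesten's theorem for random matrices \cite{Kesten,GL}. Condition (K1) follows from the hypotheses of that theorem, since the convex function $s\mapsto\lim_kk^{-1}\log\E\|\Pi_k\|^s$ is then negative for small $s>0$ and vanishes at $\alpha$.

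Fix a unit vector $u$. Put $X_i=\ip u{Y_i}$ and $S_n=X_1+\dots+X_n$, and define $d_n$ by \eqref{dn} with $X$ in place of $Y$. With $H=\sum_{k\ge1}\Pi_k$, let
\[
\Theta(u)=\E\big[h(u+H^{\top}u)-h(H^{\top}u)\big].
\]
For $\alpha\ge2$, let $M=\E A$, $w=u+2\sum_{k\ge1}(M^{\top})^ku$, and $\sigma_n^2=n\tau_n$, where
\[
\tau_n=\begin{cases}\cov(X,\ip wY),&\alpha>2,\\ \E[X\ip wY\one_{\{|Y|\le\sqrt n\}}],&\alpha=2.\end{cases}
\]

\begin{theorem}\label{vec}
Assume \textup{(K1)} and \textup{(K2)}. If $\alpha\ge2$, assume also that $\Theta(u)+\Theta(-u)>0$. Then both parts of Theorem \ref{main} hold with $\theta c_+$ replaced by $\Theta(u)$.
\end{theorem}

In the setting of Theorem \ref{kg}, (K1) holds because $\E A^\beta<1$ for $0<\beta<\alpha$. Moreover, $H=\eta$ and $\Theta(\pm1)=\theta c_\pm$, and $w=(1+\E A)/(1-\E A)$ for $u=1$. Thus Theorem \ref{vec} contains Theorem \ref{main}.

\section{Proof of the main result}\label{secproof}

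We work under (K1) and (K2). The constants $c>0$ and $\kappa\in(0,1)$ may change from line to line. They never depend on $n,k,x,y$ or on the small parameters $\eps,\delta$.

\subsection{Basic decomposition and a coupling bound}

Applying (K2) to the coordinate directions gives
\begin{equation}\label{tail}
\P\{|Y|>y\}\le cy^{-\alpha},\qquad y>0 .
\end{equation}
For $y>0$ let $\phi_y(z)=\max(-y,\min(z,y))$ and $\psi_y(z)=z-\phi_y(z)$. Both functions are $1$-Lipschitz. We write
\begin{equation}\label{dec}
S_n-d_n=T_n+W_n+e_n,
\end{equation}
where
\[
T_n=\sum_{i=1}^n\psi_y(X_i),\qquad W_n=\sum_{i=1}^n\big(\phi_y(X_i)-\E\phi_y(X)\big),\qquad e_n=n\E\phi_y(X)-d_n .
\]
Integration of \eqref{tail} yields
\begin{equation}\label{en}
|e_n|\le cny^{1-\alpha}\quad(\alpha\ne1),\qquad |e_n|\le cn\big(1+|\log(y/n)|\big)\quad(\alpha=1).
\end{equation}

The proof is arranged as follows.
\begin{itemize}
\item Section \ref{secWT} bounds the moments of $W_n$ and compares $T_n$ with $T_k$ for fixed $k$.
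\item Section \ref{secone} deduces part (1), and part (2) for $x$ above a power of $n$.
\item Sections \ref{secblocks} and \ref{secvar} replace $S_n$, for the remaining $x$, by a sum of independent blocks and compute their truncated variance.
\item Section \ref{secfinal} completes the proof of part (2).
\end{itemize}

Let $Y_0'$ be a copy of $Y_0$, independent of all the $(A_i,B_i)$. Define $Y'_k=A_kY'_{k-1}+B_k$ for $k\ge1$, and $X_k'=\ip u{Y_k'}$. Then $Y_k'$ has the law of $Y$ and is independent of $Y_0$. Moreover,
\begin{equation}\label{couple}
Y_k-Y_k'=\Pi_k(Y_0-Y_0'),\qquad k\ge0,
\end{equation}
where $\Pi_0=\Id$ and $\Pi_k$ is independent of $(Y_0,Y_0')$. Put
\[
U_k=\min(|Y_k|/y,1),\qquad \Delta_k=\min(|Y_k-Y_k'|/y,1).
\]

\begin{lemma}\label{twopoint}
The following bounds hold for all $k\ge0$ and $y>0$.
\begin{enumerate}
\item[(a)] If $q>\alpha/2$, then $\E[U_0^q\Delta_k^q]\le c\kappa^ky^{-\alpha}$.
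\item[(b)] If $q>\alpha$, then $\E U_0^q\le cy^{-\alpha}$ and $\E[U_0^qU_k^q]\le cy^{-\alpha}(\kappa^k+y^{-\alpha})$. In particular,
\begin{equation}\label{joint}
\P\{|Y_0|>y,\,|Y_k|>y\}\le cy^{-\alpha}(\kappa^k+y^{-\alpha}).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\le\beta<\alpha<q+\beta$ and $g(z)=\min(z,1)^qz^\beta$. By \eqref{tail},
\begin{equation}\label{gmom}
\E\big[U_0^q(|Y_0|/y)^\beta\big]\le cy^{-\alpha}\int_0^\infty g'(z)z^{-\alpha}\,dz\le cy^{-\alpha}.
\end{equation}
For (a), choose $\beta$ with $\max(0,\alpha-q)<\beta<\min(\alpha,q)$. Then $\Delta_k^q\le(|Y_k-Y_k'|/y)^\beta$, so \eqref{couple} and (K1) give
\[
\E[U_0^q\Delta_k^q]\le c\kappa^k\,y^{-\beta}\,\E\big[U_0^q(|Y_0|^\beta+|Y_0'|^\beta)\big].
\]
Increasing functions of $|Y_0|$ are positively correlated, so $\E U_0^q\,\E|Y_0'|^\beta\le\E[U_0^q|Y_0|^\beta]$. Now (a) follows from \eqref{gmom}.

The first bound in (b) is \eqref{gmom} with $\beta=0$. For the second, use $U_k\le\min(|Y_k'|/y,1)+\Delta_k$, the independence of $Y_k'$ and $Y_0$, and (a).
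\end{proof}

\subsection{Bounds for $W_n$ and $T_n$}\label{secWT}

If $\alpha<2$, put $p=2$. If $\alpha\ge2$, fix an integer $p>2\alpha$ and put $\gamma=p^2+1$. In both cases $p>\alpha$.

\begin{lemma}\label{small}
We have $\E|W_n|^p\le cny^{p-\alpha}$ for all $n\ge1$ and $y>0$ if $\alpha<2$, and for all $n\ge1$ and $y\ge n^{p^2}$ if $\alpha\ge2$.
\end{lemma}

\begin{proof}
Let $\alpha<2$. Lemma \ref{twopoint}(a) with $q=1$ gives
\[
|\cov(\phi_y(X_0),\phi_y(X_k))|=\big|\E\big[\phi_y(X_0)(\phi_y(X_k)-\phi_y(X_k'))\big]\big|\le2y^2\,\E[U_0\Delta_k]\le c\kappa^ky^{2-\alpha}.
\]
Summing the covariances proves the claim.

Let $\alpha\ge2$. Since $|\phi_y(X_i)|\le yU_i$, we have $\E|W_n|^p\le(2y)^p\,\E(U_1+\dots+U_n)^p$. Consider indices $i_1\le\dots\le i_p$ with $i_p-i_1=k$. By H\"older's inequality and Lemma \ref{twopoint}(b),
\[
\E[U_{i_1}\cdots U_{i_p}]\le\big(\E(U_0U_k)^{p/2}\big)^{2/p}\big(\E U_0^p\big)^{1-2/p}\le cy^{-\alpha}\big(\kappa^k+y^{-\alpha}\big)^{2/p}.
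\]
There are at most $n(k+1)^{p-2}$ such tuples in $\{1,\dots,n\}$. Hence
\[
\E(U_1+\dots+U_n)^p\le cny^{-\alpha}\big(1+n^{p-1}y^{-2\alpha/p}\big),
\]
and the last factor is at most $2$ for $y\ge n^{p^2}$.
\end{proof}

The next lemma is the telescoping argument of \cite{Jak97}, combined with \eqref{joint}.

\begin{lemma}\label{large}
For all $x,y>0$ and $1\le k\le n$,
\[
\Big|\frac{\P\{T_n>x\}}n-\frac{\P\{T_k>x\}}k\Big|\le cy^{-\alpha}\Big(\frac1k+ny^{-\alpha}\Big).
\]
\end{lemma}

\begin{proof}
For $j\ge0$ put $D_j=\one_{\{\psi_y(X_0)+T_j>x\}}-\one_{\{T_j>x\}}$, with $T_0=0$. By stationarity, $\E D_j=\P\{T_{j+1}>x\}-\P\{T_j>x\}$. Thus $\P\{T_n>x\}=\sum_{j=0}^{n-1}\E D_j$.

We can have $D_j\ne D_{j-1}$ only if $|X_0|>y$ and $|X_j|>y$. Therefore \eqref{joint} gives, for $0\le i,j<n$,
\[
|\E D_i-\E D_j|\le cy^{-\alpha}\big(\kappa^i+\kappa^j+ny^{-\alpha}\big).
\]
Average this inequality over $0\le i<n$ and $0\le j<k$.
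\end{proof}

\subsection{The region of a single large cluster}\label{secone}

We first consider sums of fixed length. In dimension one the computation below appears in \cite{BJMW}.

\begin{lemma}\label{fixed}
For each $k$ the limit $\Theta_k(u)=\lim_{x\to\infty}x^\alpha\P\{S_k>x\}$ exists. Moreover, $\Theta(u)$ is finite and $\Theta_k(u)/k\to\Theta(u)$.
\end{lemma}

\begin{proof}
Let $V$ be a random vector independent of $Y_0$, and $R$ any random variable, with $\E|V|^\alpha+\E|R|^\alpha<\infty$. Then
\begin{equation}\label{breiman}
x^\alpha\P\{\ip V{Y_0}+R>x\}\to\E h(V).
\end{equation}
For $R=0$ this follows by conditioning on $V$, using \eqref{tail} for dominated convergence. Adding $R$ does not change the limit, because $\P\{|R|>x\}=o(x^{-\alpha})$.

Applying \eqref{breiman} to $\ip v{Y_1}=\ip{A_1^\top v}{Y_0}+\ip v{B_1}$ gives $h(v)=\E h(A^\top v)$. Applying it to $S_k$ gives $\Theta_k(u)=\E h(H_k^\top u)$, where $H_k=\Pi_1+\dots+\Pi_k$. Now $H_k=(\Id+H'_{k-1})A_1$, where $H_{k-1}'$ is a copy of $H_{k-1}$ independent of $A_1$. With $H_0=0$ and $\Theta_0(u)=0$, we obtain
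\begin{equation}\label{incr}
\Theta_k(u)-\Theta_{k-1}(u)=\E\big[h(u+H_{k-1}^\top u)-h(H_{k-1}^\top u)\big].
\end{equation}

By \eqref{tail}, $h(v)\le c|v|^\alpha$ and $h(v+v')\le(1-s)^{-\alpha}h(v)+cs^{-\alpha}|v'|^\alpha$ for $0<s<1$. Take $s=\frac12\big(|v'|/(|v|+|v'|)\big)^{\alpha/(1+\alpha)}$, and then exchange the roles of $v$ and $v+v'$. This gives
\[
|h(v+v')-h(v)|\le c\,|v'|^{\alpha/(1+\alpha)}\,(|v|+|v'|)^{\alpha^2/(1+\alpha)}.
\]
So $h$ is continuous, and the integrand in \eqref{incr} is bounded by $c\,(1+\sum_j\|\Pi_j\|)^{\alpha^2/(1+\alpha)}$. This bound is integrable by (K1), since $\alpha^2/(1+\alpha)<\alpha$. Hence \eqref{incr} converges to $\Theta(u)$, and so do its Ces\`aro means.
\end{proof}

\begin{proposition}\label{one}
Let $b_n/n^{1/\alpha}\to\infty$ if $\alpha<2$, and let $b_n=n^\gamma$ if $\alpha\ge2$. Then
\[
\lim_{n\to\infty}\sup_{x\ge b_n}\Big|\frac{\P\{S_n-d_n>x\}}{nx^{-\alpha}}-\Theta(u)\Big|=0 .
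\]
\end{proposition}

\begin{proof}
It suffices to consider an arbitrary sequence $x=x_n\ge b_n$. Note that $nx^{-\alpha}\to0$. Fix $\eps,\delta\in(0,1/4)$ and $k\ge1$, and take $y=\delta x$. By \eqref{en}, both $e_n$ and $e_k$ are $o(x)$. By \eqref{dec}, Lemma \ref{small} and Markov's inequality, for large $n$,
\begin{equation}\label{ST}
\P\{|S_j-d_j-T_j|>\eps x\}\le c\,\eps^{-p}\delta^{p-\alpha}\,jx^{-\alpha},\qquad j\in\{k,n\}.
\end{equation}
Use \eqref{ST} with $j=n$, then Lemma \ref{large} at the level $(1-\eps)x$, then \eqref{ST} with $j=k$. This gives
\[
\frac{\P\{S_n-d_n>x\}}{nx^{-\alpha}}\le\frac{\P\{S_k-d_k>(1-2\eps)x\}}{kx^{-\alpha}}+c\Big(\eps^{-p}\delta^{p-\alpha}+\frac{\delta^{-\alpha}}k+\delta^{-2\alpha}nx^{-\alpha}\Big).
\]
The same steps give a lower bound, with $1+2\eps$ in place of $1-2\eps$ and the error term subtracted. As $n\to\infty$, the first term on the right tends to $(1\mp2\eps)^{-\alpha}\Theta_k(u)/k$. Now let $k\to\infty$ using Lemma \ref{fixed}, then $\delta\to0$, and finally $\eps\to0$.
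\end{proof}

This proves part (1) of Theorem \ref{vec}.

\subsection{Reduction to independent blocks}\label{secblocks}

For the rest of Section \ref{secproof}, let $\alpha\ge2$ and $\Theta(u)+\Theta(-u)>0$. By (K1) with $\beta=1$, we have $\|M^k\|\le\E\|\Pi_k\|\le c\kappa^k$. Fix an integer $K>3\alpha+1$ and put
\[
m=\lceil(\log n)^2\rceil,\qquad \ell=m^K,\qquad N=\lfloor n/(\ell+m)\rfloor .
\]
Then $N\ell=n(1+O(1/m))$. Divide $\{1,\dots,n\}$ into consecutive intervals $J_1,I_1,\dots,J_N,I_N$ with $|J_j|=m$ and $|I_j|=\ell$, followed by a remainder of length less than $2\ell$.

Let $I=\{a+1,\dots,a+k\}$ be one of these $2N$ intervals. Start the recursion \eqref{sre} at time $a-m$ from a fresh independent copy of $Y$, call the resulting sequence $(Y_i^I)$, and put
\[
S^I=\sum_{i\in I}\big(\ip u{Y_i^I}-\E X\big).
\]
This variable has the law of $S_k-d_k$. It depends only on the fresh initial value and on $(A_i,B_i)$, $a-m<i\le a+k$. Consequently the $Z_j=S^{I_j}$ are i.i.d., and so are the $G_j=S^{J_j}$.

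For large $n$ we have $\sqrt n/m^2\ge\ell^\gamma$. Proposition \ref{one}, applied to $u$ and $-u$ with $\ell$ in place of $n$, therefore shows that uniformly in $s\ge\sqrt n/m^2$,
\begin{equation}\label{Ztail}
\P\{Z>s\}=(\Theta(u)+o(1))\,\ell s^{-\alpha},\qquad \P\{|Z|>s\}\le c\ell s^{-\alpha}.
\end{equation}

\begin{lemma}\label{gaps}
For every $r>0$, uniformly in $r\sqrt n\le x\le n^\gamma$,
\[
\P\Big\{\Big|S_n-d_n-\sum_{j=1}^NZ_j\Big|>\frac xm\Big\}=o(nx^{-\alpha}).
\]
\end{lemma}

\begin{proof}
The difference consists of the coupling error, the centered sum over the remainder, and $\sum_{j\le N}G_j$. We bound the probability that each of these exceeds $x/(3m)$ in absolute value. In the range considered, $n^2e^{-cm}=o(nx^{-\alpha})$ for every $c>0$.

By \eqref{couple}, $\E|Y_i-Y_i^I|\le c\kappa^m$ for $i\in I$. So Markov's inequality disposes of the coupling error. Next, \eqref{tail} and a union bound give
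\begin{equation}\label{crude}
\P\{|S_k-d_k|>s\}\le ck^{1+\alpha}s^{-\alpha},\qquad k\ge1,\ s>0 .
\end{equation}
Hence the remainder contributes at most $c\ell^{1+\alpha}m^\alpha x^{-\alpha}=o(nx^{-\alpha})$.

Finally, truncate the $G_j$ at $y=x/m^2$. From \eqref{crude} and $K>3\alpha+1\ge\alpha+5$ we get
\begin{align*}
N\P\{|G|>y\}&\le cnm^{1+3\alpha-K}x^{-\alpha}=o(nx^{-\alpha}),\\
N|\E\phi_y(G)|&=N|\E\psi_y(G)|\le cNm^{1+\alpha}y^{1-\alpha}=o(y),\\
N\E\phi_y(G)^2&\le cNm^{1+\alpha}\log n\le cx^2/m^3 .
\end{align*}
By Bernstein's inequality \eqref{bern}, $\P\{|\sum_j\phi_y(G_j)|>x/(3m)\}\le2e^{-cm}$ for large $n$.
\end{proof}

\subsection{The truncated variance of a block}\label{secvar}

The normal tail is sensitive to small relative errors in the variance. The precision we need is expressed through
\[
L_n=\log(\sigma_n^\alpha/n).
\]

\begin{lemma}\label{tau}
If $\alpha>2$, then $\tau_n=\tau$ is a positive constant and $\var(S_k)=k\tau+O(1)$. If $\alpha=2$, then $\tau_n\sim(\Theta(u)+\Theta(-u))\log n$. Consequently,
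\begin{equation}\label{Ln}
2L_n=(\alpha-2)\log n+O(1)\quad(\alpha>2),\qquad L_n=\log\log n+O(1)\quad(\alpha=2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha>2$. Since $\E[Y_k\mid Y_0]-M^kY_0$ is constant, we have $\cov(X_0,X_k)=\cov(X,\ip u{M^kY})$. Summation gives $\var(S_k)=k\tau+O(1)$. The variables $\xi_i=Y_i-MY_{i-1}-\E B$ are stationary martingale differences. With $v=(\Id-M^\top)^{-1}u$,
\[
S_k-d_k=\sum_{i=1}^k\ip v{\xi_i}+\ip{M^\top v}{Y_0-Y_k}.
\]
Hence $\tau=\E\ip v{\xi_1}^2$. If $\tau=0$, then only the last term remains, and $\Theta_k(\pm u)$ is bounded in $k$ by \eqref{tail}. Lemma \ref{fixed} would then give $\Theta(\pm u)=0$, contrary to our assumption.

Let $\alpha=2$ and $\Gamma(v)=h(v)+h(-v)$. By \eqref{tail} and (K2),
\[
\E\big[\ip vY^2\one_{\{|Y|\le\sqrt n\}}\big]=\E\min(\ip vY^2,n)+O(1)=(\Gamma(v)+o(1))\log n .
\]
So $\Gamma$ is a quadratic form. If $\Gamma(\cdot,\cdot)$ denotes its bilinear form, then $\tau_n/\log n\to\Gamma(u,w)$. Since $\E H=\sum_{k\ge1}M^k$,
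\[
\Theta(u)+\Theta(-u)=\E\big[\Gamma(u+H^\top u)-\Gamma(H^\top u)\big]=\Gamma(u)+2\Gamma(u,\E H^\top u)=\Gamma(u,w).\qedhere
\]
\end{proof}

\begin{lemma}\label{blockvar}
For large $n$ we have $N\E\phi_y(Z)^2\le c\sigma_n^2$ whenever $\sqrt n/m^2\le y\le n^\gamma$. Uniformly in $\sqrt n/m^2\le y\le\sqrt n\,m^2$,
\[
N\E\phi_y(Z)^2=\sigma_n^2\big(1+o(1/L_n)\big).
\]
\end{lemma}

\begin{proof}
If $\alpha>2$, then Lemma \ref{tau} and \eqref{Ztail} give $\E\phi_y(Z)^2=\ell\tau+O(1)+O(\ell y^{2-\alpha})$. Both claims follow.

Let $\alpha=2$. By \eqref{Ztail},
\[
|\E\phi_y(Z)^2-\E\phi_{\sqrt n}(Z)^2|\le c\ell\,|\log(y/\sqrt n)| .
\]
In view of Lemma \ref{tau}, it therefore suffices to prove that
\begin{equation}\label{goal}
\E\phi_y(Z)^2=\ell\tau_n\big(1+O((\log n)^{-1/2})\big)\qquad\text{for }y=\sqrt n .
\end{equation}
Fix this $y$ and identify $Z$ with $S_\ell-d_\ell$, so that $Z-W_\ell=T_\ell-\E T_\ell$. Since $\P\{T_\ell\ne0\}\le c\ell y^{-2}$ and $|\E T_\ell|\le c\ell/y$,
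\[
\|\phi_y(Z)-\phi_y(W_\ell)\|_2\le2y\,\P\{T_\ell\neq0\}^{1/2}+|\E T_\ell|\le c\sqrt\ell .
\]
By Lemma \ref{small}, $\E\psi_y(W_\ell)^2\le y^{2-p}\E|W_\ell|^p\le c\ell$. Hence
\begin{equation}\label{ZW}
\|\phi_y(Z)\|_2=\|W_\ell\|_2+O(\sqrt\ell).
\end{equation}

To compute $\E W_\ell^2$, write $\cov(\phi_y(X_0),\phi_y(X_k))=C_k-C_k'$, where
\begin{align*}
C_k&=\cov(\phi_y(X_0),X_k)=\cov(\phi_y(X),\ip u{M^kY}),\\
C_k'&=\cov(\phi_y(X_0),\psi_y(X_k))=\E\big[\phi_y(X_0)\big(\psi_y(X_k)-\psi_y(X_k')\big)\big].
\end{align*}
We have $\E[\min(|Y|,y)\,|Y|]\le c\log n$. Together with \eqref{couple}, this shows that $|C_k|+|C_k'|\le c\kappa^k\log n$. Also $|C_k'|\le2y\,\E|\psi_y(X)|\le c$. These two bounds give $\sum_k|C_k'|=O(\log\log n)$ and $\sum_kk|C_k|=O(\log n)$. Moreover,
\[
C_0+2\sum_{k\ge1}C_k=\cov(\phi_y(X),\ip wY)=\tau_n+O(1),
\]
because $\phi_y(X)=X$ on $\{|Y|\le y\}$ and $y\,\E[|Y|\one_{\{|Y|>y\}}]\le c$. Therefore
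\[
\E W_\ell^2=\sum_{|k|<\ell}(\ell-|k|)(C_{|k|}-C'_{|k|})=\ell\big(\tau_n+O(\log\log n)\big).
\]
Combined with \eqref{ZW} and $\tau_n\asymp\log n$, this proves \eqref{goal}.
\end{proof}

\subsection{Final steps in the proof of Theorem \ref{vec}}\label{secfinal}

We use the notation
\[
t=x/\sigma_n,\qquad \Lambda=\log(x^\alpha/n)=L_n+\alpha\log t,
\]
so that $nx^{-\alpha}=e^{-\Lambda}$. For $r\sigma_n\le x\le2n^\gamma$ we have $\Lambda\to\infty$ uniformly, and $\Lambda\le c\log n$.

\begin{proposition}\label{blocks}
For every $r>0$, uniformly in $r\sigma_n\le x\le2n^\gamma$,
\[
\P\{Z_1+\dots+Z_N>x\}=(1+o(1))\,\oPhi(t)+(\Theta(u)+o(1))\,e^{-\Lambda}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Truncation.} Let $y=x/\Lambda^3$. For large $n$ it satisfies $\sqrt n/m^2\le y\le n^\gamma$. Put $\Sigma_j=\sum_{i\le j}\phi_y(Z_i)$ and $\omega=N\P\{|Z|>y\}$. By \eqref{Ztail},
\begin{equation}\label{omega}
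\omega\le c\Lambda^{3\alpha}e^{-\Lambda},\qquad N|\E\phi_y(Z)|=N|\E\psi_y(Z)|\le cny^{1-\alpha}=o(x/\Lambda).
\end{equation}
Distinguish whether none, one, or at least two of the $|Z_j|$ exceed $y$. This gives
\begin{equation}\label{split}
\P\{Z_1+\dots+Z_N>x\}=P_1+P_2+O(P_3)+O(\omega^2),
\end{equation}
where
\[
P_1=\P\{\Sigma_N>x\},\qquad P_2=N\P\{|Z_N|>y,\ Z_N+\Sigma_{N-1}>x\},\qquad P_3=\omega\,\P\{\Sigma_{N-1}>x-y\}.
\]
Note that $\omega^2=o(e^{-\Lambda})$. By \eqref{omega}, Lemma \ref{blockvar} and \eqref{bern}, there is $c_0>0$ such that for each fixed $\lambda\in(0,1]$ and large $n$,
\begin{equation}\label{Sig}
\P\{|\Sigma_j|>\lambda x\}\le2\exp\big(-c_0\lambda^2\min(t^2,\Lambda^3)\big),\qquad j\le N .
\end{equation}

\emph{Step 2: The terms $P_2$ and $P_3$.} Suppose first that $t\le\Lambda^{1/4}$. Then $\oPhi(t)\ge ce^{-\sqrt\Lambda}$, so $\omega$ and $e^{-\Lambda}$ are both $o(\oPhi(t))$. Since $P_2,P_3\le\omega$, these terms are negligible.

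Now let $t>\Lambda^{1/4}$. By \eqref{omega} and \eqref{Sig}, $\omega\,\P\{|\Sigma_{N-1}|>\lambda x\}=o(e^{-\Lambda})$ for each fixed $\lambda$. Thus $P_3=o(e^{-\Lambda})$, and for $\lambda\in(0,1)$,
\[
N\P\{Z>(1+\lambda)x\}-o(e^{-\Lambda})\le P_2\le N\P\{Z>(1-\lambda)x\}+o(e^{-\Lambda}).
\]
Using \eqref{Ztail} and letting $\lambda\to0$, we get $P_2=(\Theta(u)+o(1))e^{-\Lambda}$.

In both cases, $P_2+O(P_3)=(\Theta(u)+o(1))e^{-\Lambda}+o(\oPhi(t))$.

\emph{Step 3: The term $P_1$.} Choose $C\ge2$ with $c_0C^2\ge2$. If $t>C\sqrt\Lambda$, then $P_1$ and $\oPhi(t)$ are both $O(e^{-2\Lambda})$, by \eqref{Sig}.

Let $t\le C\sqrt\Lambda$. Then $\Lambda-L_n=O(\log\Lambda)$, so $\Lambda\sim L_n$. Also $y\le\sqrt n\,m^2$ for large $n$. By Lemma \ref{blockvar} and \eqref{omega},
\[
s^2:=\var(\Sigma_N)=\sigma_n^2(1+o(1/\Lambda)),\qquad z:=(x-\E\Sigma_N)/s=t\,(1+o(1/\Lambda)).
\]
The centered summands of $\Sigma_N$ are bounded by $2y$, and $(1+z)^3y/s=O(t^4/\Lambda^3)=O(1/\Lambda)$. Hence \eqref{cramer} gives $P_1\sim\oPhi(z)$. Since $(1+t)|z-t|\to0$, we have $\oPhi(z)\sim\oPhi(t)$.

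In both cases, $P_1=(1+o(1))\oPhi(t)+o(e^{-\Lambda})$. Inserting Steps 2 and 3 into \eqref{split} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vec}, part \textup{(2)}]
For $x\ge n^\gamma$ and large $n$ we have $t^2\ge x$, so $\oPhi(t)=o(nx^{-\alpha})$. In this range Proposition \ref{one} gives the result.

Let $r\sigma_n\le x\le n^\gamma$. By Lemma \ref{gaps}, up to an error $o(e^{-\Lambda})$, the probability $\P\{S_n-d_n>x\}$ lies between the two values $\P\{Z_1+\dots+Z_N>x(1\pm1/m)\}$. We apply Proposition \ref{blocks} to these, with $r/2$ in place of $r$. It remains to observe that
\begin{equation}\label{insens}
\oPhi\big(t(1\pm1/m)\big)=(1+o(1))\,\oPhi(t)+o(e^{-\Lambda}).
\end{equation}
Indeed, if $t\le3\sqrt\Lambda$, then $t^2/m\to0$. If $t>3\sqrt\Lambda$, both normal tails are $o(e^{-\Lambda})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{two}, relation \eqref{ld} holds if and only if $\oPhi(t)e^\Lambda\to0$ uniformly in $t\ge t_n:=b_n/\sigma_n$. For $t\ge1$ we have $\oPhi(t)e^\Lambda\asymp t^{\alpha-1}e^{L_n-t^2/2}$. So the condition is $t_n^2-(\alpha-1)\log t_n^2-2L_n\to\infty$. This is equivalent to $t_n^2-2L_n-(\alpha-1)\log L_n\to\infty$, and we conclude by \eqref{Ln}.
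\end{proof}

\section{Solutions with a fixed initial value}\label{secstart}

We return to the setting of Theorem \ref{kg}. For $z\in\R$, let $S_n^z$ be the sum of the first $n$ terms of the recursion \eqref{sre} started from $z$ at time $0$. The next result describes the compensation mentioned in the Introduction.

\begin{theorem}\label{start}
Under the conditions of Theorem \ref{kg}, both parts of Theorem \ref{main} hold for $S_n^z$, with the same $d_n$ and $\sigma_n$, if $\theta c_+$ is replaced by
\[
\theta c_+\Big(1-\frac{\log x}{\rho n}\Big)_+ .
\]
\end{theorem}

Thus, for a fixed initial value and $c_+>0$, the restriction $\log x=o(n)$ in \eqref{old} is exactly the right one. The missing part of the constant is carried by $Y_0\eta_n$, whose tail is governed by
\[
g_n(x)=\E\min(\eta_n,x)^\alpha .
\]

\begin{lemma}\label{gn}
Uniformly in $x\ge1$, we have $g_n(x)=\theta\min(n,\rho^{-1}\log x)+o(n)$.
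\end{lemma}

\begin{proof}
Let $f(s)=(1+s)^\alpha-s^\alpha$. As in \eqref{incr},
\begin{equation}\label{etainc}
\E\eta_j^\alpha-\E\eta_{j-1}^\alpha=\E f(\eta_{j-1})\to\theta .
\end{equation}
Hence $g_n(x)\le\E\eta_n^\alpha=\theta n+o(n)$. By \eqref{etatail}, also $g_n(x)\le\E\min(\eta,x)^\alpha\sim\theta\rho^{-1}\log x$ as $x\to\infty$. This proves the upper bound.

For the lower bound, let $\Q$ be the measure under which the $A_i$ are i.i.d.\ with law $a^\alpha\P\{A\in da\}$. Then $\E_\Q\log A=\rho$. With $\zeta_j=\eta_{j-1}/\Pi_j$ we have $\eta_j=\Pi_j(1+\zeta_j)$, and
\[
g_n(x)\ge\sum_{j=1}^n\E\big[(\eta_j^\alpha-\eta_{j-1}^\alpha)\one_{\{\eta_j\le x\}}\big]=\sum_{j=1}^n\E_\Q\big[f(\zeta_j)\one_{\{\eta_j\le x\}}\big].
\]
Under $\Q$, the variable $\zeta_j$ has the law of $\sum_{i=1}^{j-1}\Pi_i^{-1}$, which increases to a finite limit. By \eqref{etainc}, $\E_\Q f(\zeta_j)\to\theta$. The variables $f(\zeta_j)$ are uniformly integrable: they are bounded if $\alpha\le1$, and stochastically increasing with bounded means if $\alpha>1$.

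For $\eps>0$ the law of large numbers gives $\Q\{\eta_j>e^{(1+\eps)\rho j}\}\to0$. Therefore $\E_\Q[f(\zeta_j)\one_{\{\eta_j\le e^{(1+\eps)\rho j}\}}]\to\theta$. Keeping only the terms with $(1+\eps)\rho j\le\log x$, we obtain
\[
g_n(x)\ge\theta\min\Big(n,\frac{\log x}{(1+\eps)\rho}\Big)-o(n).
\]
Now let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{start}]
We have $S_n=S_n^z+R_n$, where $R_n=V\eta_n$ and $V=Y_0-z$. The variable $V$ has the tail constants $c_\pm$ and is independent of $(\eta_n,S_n^z)$. In particular,
\begin{equation}\label{cond}
\P\{|R_n|>s\mid\eta_n,S_n^z\}\le cs^{-\alpha}\min(\eta_n,s)^\alpha,\qquad s>0 .
\end{equation}
Let $m=\lceil(\log n)^2\rceil$. For $\alpha\ge2$ let $\gamma$ be as before, and for $\alpha<2$ put $\gamma=4/\alpha$.

If $x\le n^\gamma$, then \eqref{cond} and \eqref{etatail} give $\P\{|R_n|>x/m\}\le cm^\alpha x^{-\alpha}\log n=o(nx^{-\alpha})$. In this range $\log x=o(n)$, and the claim follows from Theorem \ref{main}, together with \eqref{insens} when $\alpha\ge2$.

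Let $x>n^\gamma$. Now $d_n=o(x)$ and the normal term is negligible. Theorem \ref{main} gives, uniformly in $x$,
\begin{equation}\label{Sfar}
x^\alpha\P\{\pm S_n>x\}=\theta c_\pm n+o(n).
\end{equation}
By \eqref{etatail},
\begin{equation}\label{logn}
\E\big[\min(\eta_n,x)^\alpha\one_{\{\eta_n>x/n\}}\big]\le\E\big[\min(\eta,x)^\alpha\one_{\{\eta>x/n\}}\big]\le c\log n .
\end{equation}
On $\{\eta_n\le x/n\}$ we have $x^\alpha\P\{R_n>x\mid\eta_n\}=(c_++o(1))\eta_n^\alpha$ uniformly. Combining this with \eqref{cond}, \eqref{logn} and $\E\eta_n^\alpha=O(n)$, we get
\begin{equation}\label{Rfar}
x^\alpha\P\{R_n>x\}=c_+g_n(x)+o(n).
\end{equation}
Relations \eqref{Sfar} and \eqref{Rfar} remain valid when $x$ is multiplied by a positive constant.

Fix $\eps\in(0,1)$; in this paragraph $c_\eps$ may depend on $\eps$. By \eqref{cond} and \eqref{Sfar}, $\P\{|S_n^z|>\eps x\}\le c_\eps nx^{-\alpha}$. Use \eqref{cond} again and split according to whether $\eta_n\le x/n$. With \eqref{logn} this yields
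\[
x^\alpha\P\{|R_n|>\eps x,\ |S_n^z|>\eps x\}\le c_\eps\big((x/n)^\alpha\,nx^{-\alpha}+\log n\big)=o(n).
\]
Consequently, up to an error $o(nx^{-\alpha})$, the probability $\P\{S_n>x\}$ lies between the two values
\[
\P\{S_n^z>(1\pm\eps)x\}+\P\{R_n>(1\pm\eps)x\}.
\]
Insert \eqref{Sfar}, \eqref{Rfar} and Lemma \ref{gn}, and let $\eps\to0$. We obtain
\[
x^\alpha\P\{S_n^z>x\}=\theta c_+\big(n-\min(n,\rho^{-1}\log x)\big)+o(n),
\]
which is the assertion.
\end{proof}

\appendix
\section{Estimates for sums of bounded independent variables}

The first estimate below is Bernstein's inequality; see, for example, \cite{Petrov}. The second is a standard form of Cram\'er's theorem, contained in \cite{Feller}. We include its short proof because uniformity in the distribution is essential for us.

\begin{lemma}
Let $\xi_1,\dots,\xi_N$ be i.i.d.\ and centered, with $|\xi_i|\le y$. Put $R=\xi_1+\dots+\xi_N$ and $s^2=\var(R)>0$. Then
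\begin{equation}\label{bern}
\P\{|R|>x\}\le2\exp\Big(-\frac{x^2}{2(s^2+xy/3)}\Big),\qquad x>0 .
\end{equation}
Moreover, there is an absolute constant $c$ such that, whenever $z\ge0$ and $(1+z)^3y/s\le1/c$,
\begin{equation}\label{cramer}
\Big|\frac{\P\{R>zs\}}{\oPhi(z)}-1\Big|\le c\,(1+z)^3\,\frac ys .
\end{equation}
\end{lemma}

\begin{proof}[Proof of \eqref{cramer}]
We may take $s=1$. Let $\Psi(a)=\log\E e^{aR}$ and $d\Q_a=e^{aR-\Psi(a)}\,d\P$. For $0\le a\le z$ we have $ay\le1$. Hence $\Psi''(a)\le N\E_{\Q_a}\xi_1^2\le e^2$ and $|\Psi'''(a)|\le2y\Psi''(a)=O(y)$. By Taylor's formula,
\[
\Psi(z)=z^2/2+O(z^3y),\qquad \Psi'(z)=z+O(z^2y),\qquad \Psi''(z)=1+O(zy).
\]
The Berry--Esseen theorem under $\Q_z$ now shows that the distribution function of $R-z$ differs from the standard normal one by $O((1+z)^2y)$, uniformly. The function $v\mapsto e^{-zv}\one_{\{v>0\}}$ has total variation at most $2$, and its standard normal integral is $e^{z^2/2}\oPhi(z)$. Thus
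\[
\P\{R>z\}=e^{\Psi(z)-z^2}\,\E_{\Q_z}\big[e^{-z(R-z)}\one_{\{R>z\}}\big]
=e^{-z^2/2+O(z^3y)}\Big(e^{z^2/2}\oPhi(z)+O\big((1+z)^2y\big)\Big).
\]
Since $(1+z)e^{z^2/2}\oPhi(z)$ is bounded away from zero, \eqref{cramer} follows.
\end{proof}

\end{document}
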